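\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem*{guidquest*}{Guiding Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
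\newcommand{\cha}{\operatorname{char}}
\newcommand{\sep}{\mathrm{sep}}

\title{Maximal subfields of division algebras over algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Galois groups of maximal subfields of division algebras, over function fields of surfaces over an algebraically closed field. For rational surfaces, and for the complete analogs of these fields, such a group is known to have abelian Sylow subgroups of rank at most two if its order is prime to the characteristic. We show that this restriction fails for surfaces in general. In fact, any finitely many separable extensions of the same degree become maximal subfields of a single unramified division algebra, after a finite extension of the center. Every finite group is admissible over the function field of an elliptic surface, in every characteristic; and over the complex numbers, also over that of a simply connected surface.
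\end{abstract}

\section{Introduction}\label{intro}

Much of the classical theory of central division algebras describes them through their maximal subfields. For example, if a maximal subfield is Galois over the center $F$ with group $G$, then the algebra is a $G$-crossed product, given by a $2$-cocycle on $G$. A finite group that arises in this way is said to be {\em admissible} over $F$.

Over global fields, admissibility is governed by local conditions. Schacher showed in \cite{Sch} that a $G$-Galois extension of a global field is a maximal subfield of a central division algebra if and only if, for each prime $p$, there are two places whose decomposition groups contain a Sylow $p$-subgroup of $G$. He deduced that the Sylow subgroups of a group admissible over $\mbb Q$ are metacyclic, and Sonn proved the converse for solvable groups (\cite{Sonn}). Schacher also showed that every finite group is admissible over some number field. That result depends on wild ramification, since tame decomposition groups are metacyclic.

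Admissibility has since been studied over two-dimensional fields. Let $k$ be algebraically closed, and consider the following condition on a finite group $G$ of order prime to $\cha k$:
\[\text{\em every Sylow subgroup of $G$ is abelian of rank at most two.} \eqno{(*)}\]
Harbater, Hartmann and Krashen proved in \cite{HHK} that $(*)$ is equivalent to admissibility over the function field of any curve over $k((t))$. Neftin and Paran proved the corresponding theorem for finite extensions of $k((x,y))$ in \cite{NP}. See \cite{ReSu} for $p$-adic curves, and \cite{ABGV} for a general discussion of the admissibility problem.

Those fields arise by completing the function field of a surface over $k$, along a fiber or at a point, and this suggests that $(*)$ should be the criterion for the surface itself. The proof of necessity in \cite{HHK} does apply to $k(x,y)$. It uses two facts: that period equals index, and that Brauer classes are detected by their ramification. The first holds for every surface, by a theorem of de Jong (\cite{dJ}). The second fails as soon as the surface has a non-trivial Brauer group. This raises a question that, to our knowledge, has not been answered:

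\begin{guidquest*}
If a group of order prime to $\cha k$ is admissible over the function field of a surface over $k$, must it satisfy $(*)$? If not, what restrictions are there on the group, or on the maximal subfields of a division algebra?
\end{guidquest*}

We show that the answer to the first question is no. Moreover, once the surface is allowed to vary there is no restriction on the group, and the maximal subfields can even be prescribed up to a finite base change:

\begin{thm*}[Theorem~\ref{main}]
Let $F$ be a function field in two variables over an algebraically closed field, and let $L_1,\dots,L_r$ be separable field extensions of $F$ of the same degree $n$. Then there are a finite extension $F'/F$ and an unramified central division $F'$-algebra, of degree and period $n$, that contains every $L_i \otimes_F F'$ as a maximal subfield.
\end{thm*}

\noindent Here $n$ may be divisible by the characteristic, and the ground field may be $\overline{\mbb F}_p$. The analogous assertion for global fields is false even for $r=1$. This follows from Schacher's criterion, because decomposition groups can only shrink under base change.

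For admissibility, we can also control the type of the surface:

\begin{thm*}[Corollary~\ref{elliptic}, Theorem~\ref{simply_connected}]
Over any algebraically closed field, every finite group is admissible over the function field of some elliptic surface. Over $\mbb C$, every finite group is admissible over the function field of some simply connected smooth projective surface.
\end{thm*}

As a consequence, every function field in two variables has an algebraic extension over which all finite groups are admissible (Corollary~\ref{all_groups}). On a fixed surface, the failure of $(*)$ is bounded by the exponent of the Brauer group when that is finite (Proposition~\ref{bound}). We do not determine the admissible groups of any one surface. In particular, our results do not decide whether $(*)$ is sufficient over $k(x,y)$.

\bigskip

\noindent \textbf{Methods and structure of the paper.}
It suffices to find a Brauer class of period $n$ that is split by the given extensions of degree $n$. In general ramification cannot account for so large a period, and we bound it in another way. We view the surface as a curve $X$ over a one-variable function field $K$, so that Brauer classes are torsors under the Jacobian, taken modulo the class $\theta$ of $\Pic^1_X$. We arrange that $\theta$ has order $n$ over a completion $K_v$, and that it dies in the Jacobians of the given covers. After a finite extension of $K$, we find another torsor that dies in those Jacobians, and that agrees with $\theta$ at one place over $v$ and with $0$ at a second. Its Brauer class is trivial at both places, but comparing the two shows that it has period $n$.

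The torsor is constructed in Section~\ref{sec_approx}, and the comparison is made in Section~\ref{sec_curves}. Section~\ref{sec_surfaces} produces the curve $X$ and proves the main theorem. The applications are in Section~\ref{sec_applications}.

Several of the ingredients have antecedents. Torsors that die in a larger abelian variety are the visible classes of Cremona and Mazur (\cite{CM}). Base change is used to create locally trivial torsors by Clark and Sharif (\cite{CS}) and by Creutz (\cite{Cr}). Lemma~\ref{two_embeddings} is an elementary relative of Moret-Bailly's theorem on points with prescribed local behavior (\cite{MB}). The idea of specializing a Brauer class while preserving its period, used in Section~\ref{subsec_sc}, appears in the work of Fein, Saltman and Schacher (\cite{FSS}).

\bigskip

\noindent \textbf{Terminology and conventions.}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Function fields over $k$ are finitely generated, and places are trivial on $k$. A {\em curve} over a field is smooth, projective and geometrically integral. Its {\em index} is the greatest common divisor of the degrees of its closed points. An {\em elliptic surface} is a smooth projective surface with a morphism to a curve whose generic fiber is a curve of genus one; no section is required.

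The {\em period} of a Brauer class is its order. Suppose that $\alpha \in \Br(F)$ has period $n$ and is split by a field $L$ of degree $n$. The period divides the index of $\alpha$, which divides $[L:F]$. So the division algebra in the class $\alpha$ has degree $n$, and it contains $L$ as a maximal subfield.

If $F$ is a function field over $k$, a class in $\Br(F)$ is {\em unramified} if it lies in $\Br(\mc O)$ for every discrete valuation ring $\mc O \supset k$ with fraction field $F$. If $F=k(S)$ for a smooth projective surface $S$, then by purity the unramified classes are the elements of $\Br(S)$. We refer to \cite{CTS} for this and other standard facts about Brauer groups of schemes.

\section{Approximation of Visible Torsors}\label{sec_approx}

In this section we consider torsors under an abelian variety that become trivial under a given homomorphism. We place all of them in one irreducible family. We then use that family to find, over a finite extension, a torsor of the same kind with two prescribed localizations (Proposition~\ref{approximation}).

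\begin{notation}\label{notn_K}
Let $K$ be a function field in one variable over $k$, let $v$ be a place of $K$, and let $K_v$ be the completion. Fix a uniformizer $\varpi \in K$ at $v$.
\end{notation}

Let $\varphi:J \to J'$ be a homomorphism of abelian varieties over $K$. We assume in this section that there is a homomorphism $\psi:J' \to J$ such that $\psi\varphi$ is multiplication by some integer $n \ge 1$. For a field extension $K'/K$, put
\[\Vis(K',\varphi) := \ker\bigl(H^1(K',J) \to H^1(K',J')\bigr).\]
The class of a $J$-torsor $T$ over $K'$ lies in this group if and only if there is a $\varphi$-equivariant morphism $T \to J'_{K'}$.

\begin{lemma}\label{family}
There exist a smooth, geometrically integral, quasi-projective $K$-variety $W$ and a $J$-torsor $\mc T \to W$ with the following properties.
\begin{enumerate}
\item \label{fam_a} For every field extension $K'/K$ and every $y \in W(K')$, the class $[\mc T_y]$ lies in $\Vis(K',\varphi)$.
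\item \label{fam_b} Every element of $\Vis(K,\varphi)$ equals $[\mc T_x]$ for some $x \in W(K)$.
\item \label{fam_c} The map $W(K_v) \to H^1(K_v,J)$ given by $y \mapsto [\mc T_y]$ is locally constant for the $v$-adic topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P \subseteq J'$ be the image of the endomorphism $n-\varphi\psi$. This is an abelian subvariety satisfying $\varphi(J)+P=J'$ and $\psi|_P=0$. The group scheme $M:=\varphi^{-1}(P)$ is therefore contained in $J[n]$, and so it is finite. Choose a closed embedding of group schemes $\rho:M \to \GL_m$. Let $M$ act on $P \times \GL_m$ by
\[(p,g)\cdot \mu = \bigl(p+\varphi(\mu),\, g\rho(\mu)\bigr).\]
This action is free. So the quotient $W := (P \times \GL_m)/M$ is quasi-projective, and the map $P \times \GL_m \to W$ is an $M$-torsor for the flat topology. Since $P \times \GL_m$ is smooth and geometrically integral, so is $W$. Let $\mc T$ be the induced $J$-torsor; that is,
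\[\mc T = (J \times P \times \GL_m)/M,\]
where $\mu \in M$ acts on the first factor by subtracting $\mu$.

The morphism $(a,p,g) \mapsto \varphi(a)+p$ is $M$-invariant. It descends to a $\varphi$-equivariant morphism $\mc T \to J'$, which proves~(\ref{fam_a}).

For~(\ref{fam_b}), let $T$ be a $J$-torsor over $K$ with a $\varphi$-equivariant morphism $f:T \to J'$. The closed subscheme $R:=f^{-1}(P)$ is non-empty because $\varphi(J)+P=J'$. Hence $R$ is an $M$-torsor, and the $J$-torsor that it induces is $T$. By Hilbert's Theorem~90, the $\GL_m$-torsor induced by $R$ is trivial, and so there is an $M$-equivariant morphism $g:R \to \GL_m$. Then $(f,g):R \to P \times \GL_m$ is $M$-equivariant. It descends to a point $x \in W(K)$, and it identifies $R$ with the fiber over $x$. Thus $\mc T_x \cong T$.

For~(\ref{fam_c}), let $y_0 \in W(K_v)$. The difference of $\mc T$ and the constant torsor with fiber $\mc T_{y_0}$ is a $J$-torsor over $W_{K_v}$. It is induced from an $M$-torsor, so it is a scheme, and it is smooth over $W_{K_v}$. It has a $K_v$-point over $y_0$. By the implicit function theorem, it has a $K_v$-point over every $y$ near $y_0$; and for those $y$ we have $[\mc T_y]=[\mc T_{y_0}]$.
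\end{proof}

The next lemma finds one closed point that is $v$-adically close to two given rational points. We use the fact that $K$ is Hilbertian, being finitely generated and transcendental over $k$ (\cite[Theorem~13.4.2]{FJ}).

\begin{lemma}\label{two_embeddings}
Let $W$ be a smooth integral quasi-projective $K$-variety. For $i=0,1$, let $x_i \in W(K)$ and let $\Omega_i \subseteq W(K_v)$ be a neighborhood of $x_i$. Then there are a finite separable field extension $K'/K$, a point $y \in W(K')$, and $K$-embeddings $\iota_0,\iota_1:K' \to K_v$ such that $\iota_i(y) \in \Omega_i$ for $i=0,1$.
\end{lemma}

\begin{proof}
We may assume that $x_0 \ne x_1$, so that $d:=\dim W \ge 1$. Replace $W$ by an affine open subset containing both points. By the Chinese Remainder Theorem, there are functions $u_1,\dots,u_d$ that form a regular system of parameters at both points. After shrinking $W$ around $x_0$ and $x_1$, they define an \'etale morphism $u:W \to \mbb A^d_K$ with $u(x_0)=u(x_1)=0$. Let $V \subseteq \mbb A^d_K$ be a dense open subset over which $u$ is finite.

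By the inverse function theorem, each $u(\Omega_i)$ is a neighborhood of $0$. So we may choose an integer $N$ such that both of these sets contain every point whose coordinates all have valuation at least $N$. Increasing $N$ if necessary, we may also assume that each hyperplane $u_j=\varpi^N$ meets $V$.

Take $q \in \{2,3\}$ different from $\cha k$, and define a rational map $h:\mbb A^d_K \dashrightarrow \mbb A^d_K$ by
\[u_j = \frac{\varpi^N}{1+\varpi s_j^{\,q}} \qquad (1 \le j \le d).\]
If $s_j \in K$ then $v(\varpi s_j^{\,q}) \ne 0$, and so $v(1+\varpi s_j^{\,q}) \le 0$. Hence $h(K^d) \subseteq u(\Omega_0) \cap u(\Omega_1)$.

Now $s_j^{\,q} = (\varpi^N-u_j)/(\varpi u_j)$. So $K(s_1,\dots,s_d)$ is Galois over $K(u_1,\dots,u_d)$, and its group is generated by the inertia groups along the hyperplanes $u_j=\varpi^N$. The field $K(W)$ is unramified along these hyperplanes, because they meet $V$. The two extensions are therefore linearly disjoint. Thus the pullback of $u^{-1}(V) \to V$ along $h$ is an integral finite \'etale cover of a dense open subset of $\mbb A^d_K$.

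Since $K$ is Hilbertian, there is an $s \in K^d$ such that $\tau:=h(s)$ lies in $V$ and $u^{-1}(\tau)=\Spec K'$ for a field $K'$, necessarily finite and separable over $K$. Let $y \in W(K')$ be the corresponding point. For each $i$, the set $\Omega_i$ contains a $K_v$-point of $u^{-1}(\tau)$. That point is a $K$-embedding $\iota_i:K' \to K_v$ with $\iota_i(y) \in \Omega_i$.
\end{proof}

We write $\xi_v$ for the image in $H^1(K_v,J)$ of a class $\xi \in H^1(K,J)$.

\begin{prop}\label{approximation}
For every $\xi \in \Vis(K,\varphi)$ there are a finite separable extension $K'/K$, a class $\eta \in \Vis(K',\varphi)$, and $K$-embeddings $\iota_0,\iota_1:K' \to K_v$ such that
\[\iota_0(\eta)=\xi_v \quad\text{and}\quad \iota_1(\eta)=0 \qquad\text{in } H^1(K_v,J).\]
\end{prop}

\begin{proof}
Take $W$ and $\mc T$ as in Lemma~\ref{family}. By part~(\ref{fam_b}) there are points $x_0,x_1 \in W(K)$ with $[\mc T_{x_0}]=\xi$ and $[\mc T_{x_1}]=0$. By part~(\ref{fam_c}), each $x_i$ has a neighborhood $\Omega_i \subseteq W(K_v)$ on which the class of the fiber is constant. Apply Lemma~\ref{two_embeddings} and put $\eta=[\mc T_y]$. This class lies in $\Vis(K',\varphi)$ by part~(\ref{fam_a}).
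\end{proof}

\section{Brauer Classes on Curves}\label{sec_curves}

We now apply the previous section to Jacobians. Under a condition on the index, we obtain Brauer classes of period $n$ that are split by given covers of degree $n$ (Theorem~\ref{curve_theorem}). We keep Notation~\ref{notn_K}.

We first recall how the Brauer group of a curve is related to its Jacobian. Let $E$ be a function field in one variable over $k$, or the completion of such a field at a place. Then $E$ is a $C_1$ field, by the theorems of Tsen and Lang. Hence $H^i(E,\mbb G_m)=0$ for all $i \ge 1$ (\cite[Section~II.3]{Se:CG}). Let $X$ be a curve over $E$ with Jacobian $J$, let $X_s=X_{E^\sep}$, and let $\Br_1(X)$ be the kernel of $\Br(X) \to \Br(X_s)$. The Hochschild--Serre spectral sequence gives isomorphisms
\[\Pic(X) \cong H^0(E,\Pic X_s), \qquad \Br_1(X) \cong H^1(E,\Pic X_s).\]
So the degree sequence $0 \to J(E^\sep) \to \Pic X_s \to \mbb Z \to 0$ yields an exact sequence
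\begin{equation}\label{brauer_sequence}
\Pic(X) \xrightarrow{\ \deg\ } \mbb Z \longrightarrow H^1(E,J) \xrightarrow{\ b\ } \Br_1(X) \longrightarrow 0.
\end{equation}
Let $\theta_X \in H^1(E,J)$ be the image of $1 \in \mbb Z$, which is the class of $\Pic^1_X$. Then $\theta_X$ generates the kernel of $b$, and its order is the index of $X$.

The sequence~(\ref{brauer_sequence}) is compatible with extension of $E$. It is also compatible with pullback along a finite morphism of curves $\pi:X' \to X$, which acts on the term $\mbb Z$ as multiplication by $\deg \pi$. In particular,
\begin{equation}\label{theta_pullback}
\pi^*\theta_X = (\deg \pi)\,\theta_{X'}.
\end{equation}
Since $X$ is regular, $\Br_1(X)$ is a subgroup of $\Br(E(X))$.

\begin{hyp}\label{hyp_curves}
Let $X$ be a curve over $K$, and let $\pi_i:X_i \to X$ be finite morphisms of curves of the same degree $n$, for $1 \le i \le r$ with $r \ge 1$. Assume that
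\begin{enumerate}
\item \label{hyp_a} each $X_i$ has a divisor of degree $n$; and
\item \label{hyp_b} the index of $X_{K_v}$ is divisible by $n$.
\end{enumerate}
\end{hyp}

Under this hypothesis, let $J$ and $J_i$ be the Jacobians of $X$ and $X_i$. Put $\theta=\theta_X$ and
\[\varphi=(\pi_1^*,\dots,\pi_r^*):J \longrightarrow J':=J_1 \times \dots \times J_r.\]
Let $\psi$ be the projection to $J_1$ followed by the norm map $J_1 \to J$. Then $\psi\varphi=n$, so the results of Section~\ref{sec_approx} apply to $\varphi$.

\begin{lemma}\label{period}
Assume Hypothesis~\ref{hyp_curves}. Let $K'/K$ be a finite extension and let $\eta \in \Vis(K',\varphi)$. Suppose that there are $K$-embeddings $\iota_0,\iota_1:K' \to K_v$ with $\iota_0(\eta)=\theta_v$ and $\iota_1(\eta)=0$. Then $\alpha:=b(\eta) \in \Br(K'(X))$ has period $n$, and it is split by each of the fields $K'(X_i)$.
\end{lemma}

\begin{proof}
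We have $\pi_i^*\alpha=b(\pi_i^*\eta)=0$. So $\alpha$ is split by $K'(X_i)$, and therefore $n\alpha=0$.

Suppose that $m\alpha=0$. By~(\ref{brauer_sequence}), $m\eta=j\theta_{K'}$ for some integer $j$. Both embeddings restrict to the inclusion of $K$ in $K_v$, so both send $\theta_{K'}$ to $\theta_v$. Applying $\iota_1$ gives $j\theta_v=0$. Applying $\iota_0$ then gives $m\theta_v=j\theta_v=0$. The order of $\theta_v$ is the index of $X_{K_v}$, so $n$ divides $m$ by Hypothesis~\ref{hyp_curves}(\ref{hyp_b}).
\end{proof}

\begin{thm}\label{curve_theorem}
Under Hypothesis~\ref{hyp_curves}, there are a finite separable extension $K'/K$ and an unramified class in $\Br(K'(X))$ of period $n$ that is split by each of the fields $K'(X_i)$.
\end{thm}

\begin{proof}
By Hypothesis~\ref{hyp_curves}(\ref{hyp_a}), $n\theta_{X_i}=0$ for every $i$. So $\theta \in \Vis(K,\varphi)$ by~(\ref{theta_pullback}). Proposition~\ref{approximation} provides a finite separable extension $K_1/K$, a class $\eta \in \Vis(K_1,\varphi)$, and embeddings $\iota_0,\iota_1:K_1 \to K_v$ as in Lemma~\ref{period}. Thus $\alpha=b(\eta)$ has period $n$ and is split by each $K_1(X_i)$. We will make $\alpha$ unramified by a further extension, to which both embeddings extend.

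Let $B$ be the $k$-curve with function field $K_1$. Choose a dense open subset $U \subseteq B$ such that $X_{K_1}$ extends to a smooth projective $U$-scheme $\mc X$, and $\alpha$ extends to a class in $\Br(\mc X)$. Let $w_i$ be the place of $K_1$ induced by $\iota_i$. Then $\iota_i$ identifies the completion $K_{1,w_i}$ with $K_v$. Since $b(\theta_v)=b(0)=0$, the class $\alpha$ is trivial on $X_{K_{1,w_i}}$ for $i=0,1$.

Let $\Sigma$ be the finite set $(B \smallsetminus U) \cup \{w_0,w_1\}$. For $w \in \{w_0,w_1\}$, put $E_w=K_{1,w}$. For each other $w \in \Sigma$, choose a finite separable extension $E_w/K_{1,w}$ over which $\eta$ becomes trivial. In all cases $\alpha$ is trivial on $X_{E_w}$.

Let $N$ be a common multiple of the degrees $[E_w:K_{1,w}]$. For each $w \in \Sigma$, choose a monic separable polynomial of degree $N$ over $K_{1,w}$ that defines a product of copies of $E_w$. By weak approximation and Krasner's Lemma, there is a monic separable $f \in K_1[z]$ that defines these same \'etale algebras at all $w \in \Sigma$. Let $K'$ be a field factor of $K_1[z]/(f)$. Every completion of $K'$ above $w \in \Sigma$ is then isomorphic to $E_w$. In particular $\iota_0$ and $\iota_1$ extend to $K'$. So by Lemma~\ref{period}, the image $\alpha'$ of $\alpha$ over $F':=K'(X)$ has period $n$ and is split by each $K'(X_i)$.

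To see that $\alpha'$ is unramified, let $\mc O \supset k$ be a discrete valuation ring with fraction field $F'$. Since $B$ is proper, there is an induced morphism $\Spec \mc O \to B$. If its image lies in $U$, then $\Spec F' \to \mc X$ extends to $\Spec \mc O$, because $\mc X$ is proper over $U$. In that case $\alpha' \in \Br(\mc O)$.

Otherwise the valuation of $\mc O$ restricts to a place of $K'$ above some $w \in \Sigma$. The completion $\widehat F'$ then contains $E_w$, and $\Spec \widehat F' \to X_{K_1}$ factors through $X_{E_w}$. Hence $\alpha'$ splits over $\widehat F'$. Take a maximal $\mc O$-order in the division algebra of $\alpha'$. Its completion is a maximal order in a split algebra, and so is a matrix ring. The order is therefore Azumaya, and again $\alpha' \in \Br(\mc O)$.
\end{proof}

\section{The Case of Surfaces}\label{sec_surfaces}

In this section we show that Hypothesis~\ref{hyp_curves} can always be achieved by a finite base change, and we deduce the main result (Theorem~\ref{main}). The base change is a fiber product with a curve of genus one, which we construct first.

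\begin{lemma}\label{genus_one}
Under Notation~\ref{notn_K}, for every $n \ge 1$ there are a curve $\Gamma$ of genus one over $K$ and a finite separable morphism $\gamma:\Gamma \to \mbb P^1_K$ such that
\begin{enumerate}
\item $\gamma^{-1}(\infty)$ contains a closed point of degree $n$; and
\item the index of $\Gamma_{K_v}$ is divisible by $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a cyclic extension $\tilde K/K$ of degree $n$ that is totally ramified at $v$. Indeed, we may take a compositum over the primary parts of $n$. For a part prime to the characteristic, adjoin a root of $\varpi$. For a part $p^e>1$ with $p=\cha k$, take the Artin--Schreier--Witt extension given by the vector $(\varpi^{-1},0,\dots,0)$ of length $e$. Its subextension $z^p-z=\varpi^{-1}$ is ramified at $v$, so its inertia group at $v$ is all of $\mbb Z/p^e\mbb Z$.

Choose an elliptic curve $A$ over $k$, ordinary if $\cha k>0$, and a cyclic subgroup $H \subseteq A(k)$ of order $n$. Put $A'=A/H$, so that $A \to A'$ is an \'etale $H$-torsor. Identify $H$ with the Galois group of $\tilde K/K$, and let $\Gamma \to A'_K$ be the twist of $A_K \to A'_K$ by $\tilde K/K$. Then $\Gamma$ is a curve of genus one, and its fiber over the origin is $\Spec \tilde K$. Let $\gamma$ be the composition of $\Gamma \to A'_K$ with the $x$-coordinate of a Weierstrass equation for $A'$. This morphism is separable, and (a) holds.

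For (b), suppose that $\Gamma$ has a point over a finite extension $E$ of $K_v$, with image $a \in A'(E)$. Since $A'$ is proper, $a$ is defined over the valuation ring of $E$. That ring is complete with residue field $k$, so it is strictly henselian, and $a$ lifts to $A(E)$. The fiber of $\Gamma$ over $a$ is therefore $\Spec(\tilde K \otimes_K E)$. This fiber has an $E$-point, so $E$ contains the field $\tilde K \otimes_K K_v$. Hence $n$ divides $[E:K_v]$.
\end{proof}

\begin{prop}\label{fiber_product}
Let $Z \to Y \to \mbb P^1_K$ be finite separable morphisms of curves over $K$. For $1 \le i \le r$, let $Z \to Y_i \to Y$ be a factorization through a curve $Y_i$ of degree $n$ over $Y$. Suppose that $Z$ has a $K$-point $z$ whose image is not a branch point of $Z \to \mbb P^1_K$. Then, with $\Gamma$ as in Lemma~\ref{genus_one}, there is a finite morphism $\Gamma \to \mbb P^1_K$ such that
\[X:=Y \times_{\mbb P^1} \Gamma \quad\text{and}\quad X_i:=Y_i \times_{\mbb P^1} \Gamma\]
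are curves satisfying Hypothesis~\ref{hyp_curves}.
\end{prop}

\begin{proof}
Choose the coordinate on $\mbb P^1_K$ so that $z$ lies over $\infty$. Replacing $\gamma$ by $\gamma+c$, for $c \in K$, translates its finite branch points and preserves $\gamma^{-1}(\infty)$. Since $K$ is infinite and $Z$ is unbranched over $\infty$, we may assume that $Z$ and $\Gamma$ have disjoint branch loci in $\mbb P^1$. The branch loci of $Y$ and $Y_i$ are contained in that of $Z$.

Over each point of $\mbb P^1$, one of the two factors in each fiber product is therefore \'etale. So $X$ and the $X_i$ are smooth. Over $\overline K$, the Galois closures of the two factors have disjoint branch loci. Their intersection is unramified over $\mbb P^1_{\overline K}$, and so it is trivial. Hence they are linearly disjoint, and $X$ and the $X_i$ are geometrically integral. Each morphism $X_i \to X$ has degree $n$.

Let $e \in \gamma^{-1}(\infty)$ be a closed point of degree $n$. Together with the image of $z$ in $Y_i$, it gives a closed point of degree $n$ on $X_i$. This proves Hypothesis~\ref{hyp_curves}(\ref{hyp_a}). Since $X$ maps to $\Gamma$, the index of $X_{K_v}$ is a multiple of that of $\Gamma_{K_v}$. This proves Hypothesis~\ref{hyp_curves}(\ref{hyp_b}).
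\end{proof}

\begin{thm}\label{main}
Let $F$ be a function field in two variables over $k$, and let $L_1,\dots,L_r$ be separable field extensions of $F$ of degree $n$. Then there are a finite extension $F'/F$ and an unramified central division $F'$-algebra $D$ of degree $n$ and period $n$, such that each $L_i \otimes_F F'$ is isomorphic over $F'$ to a maximal subfield of $D$.
\end{thm}

\begin{proof}
Let $L$ be a finite separable extension of $F$ containing a copy of each $L_i$. Let $x,y$ be a separating transcendence basis of $F/k$; it is also one for $L/k$. By the theorem of Zariski and Matsusaka (\cite[Section~10.5]{FJ}), $L$ is a regular extension of $k(y+cx)$ for all but finitely many $c \in k$. Fix such a $c$ and put $K_0=k(y+cx)$. Then $L$, $L_i$ and $F$ are regular over $K_0$, and they are finite and separable over $K_0(x)$.

After tensoring with $\overline K_0$, these fields have smooth projective models. The models and the morphisms between them are defined over some finite extension $K/K_0$. We thus obtain finite separable morphisms of $K$-curves
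\[Z \longrightarrow Y_i \longrightarrow Y \longrightarrow \mbb P^1_K,\]
with function fields $L \otimes_{K_0} K$, $L_i \otimes_{K_0} K$, $F \otimes_{K_0} K$ and $K(x)$. Enlarging $K$, we may assume that $Z$ has a $K$-point that does not lie over the branch locus.

Choose any place $v$ of $K$, and form $X$ and the $X_i$ as in Proposition~\ref{fiber_product}. Theorem~\ref{curve_theorem} gives a finite extension $K'/K$ and an unramified class $\alpha$ of period $n$ over $F':=K'(X)$ that is split by each $K'(X_i)$. The field $F'$ is finite over $F$. Since $X_i=Y_i \times_Y X$, we have $K'(X_i)=L_i \otimes_F F'$. These fields have degree $n$ over $F'$, so the division algebra $D$ in the class $\alpha$ has the required properties.
\end{proof}

\section{Applications}\label{sec_applications}

In this section we return to admissibility. We first draw the consequences of the above construction, then treat simply connected surfaces, and finally consider what can be said about a fixed surface.

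\subsection{Applications to admissible groups}\label{subsec_admissible}

If the given extensions are pulled back from a line, the construction produces an elliptic surface.

\begin{cor}\label{elliptic}
For every $n \ge 1$ there are an elliptic surface $S$ over $k$ and an unramified central division $k(S)$-algebra, of degree and period $n$, that is a $G$-crossed product for every group $G$ of order $n$. In particular, all groups of order $n$ are admissible over $k(S)$.
\end{cor}

\begin{proof}
Let $G_1,\dots,G_r$ be the groups of order $n$. Each $G_i$ is the Galois group of a connected branched cover $C_i \to \mbb P^1_k$. This follows from Riemann's Existence Theorem in characteristic zero, and it is due to Harbater in general (\cite{Ha}). Let $C$ be the $k$-curve whose function field is the compositum of the fields $k(C_i)$.

Apply Proposition~\ref{fiber_product} with $K=k(t)$, $Y=\mbb P^1_K$, $Y_i=(C_i)_K$ and $Z=C_K$, taking for $z$ a $k$-point of $C$ away from the branch locus. Then $X=\Gamma$ has genus one, and $X_i \to X$ is a geometrically connected $G_i$-Galois cover. Theorem~\ref{curve_theorem} gives the desired algebra over $K'(\Gamma)$, for some finite extension $K'/K$. Let $S$ be a regular projective model of $\Gamma_{K'}$ over the $k$-curve with function field $K'$.
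\end{proof}

For $k=\mbb C$ and $n=8$, the groups $(\mbb Z/2\mbb Z)^3$ and $Q_8$ already give a negative answer to the first part of the Guiding Question.

\begin{remark}
\begin{enumerate}
\item The maximal subfield can be taken to be unramified as well. Every finite group $G \ne 1$ is the group of a connected \'etale cover $C' \to C$ of $k$-curves (\cite{Se58}), and $C$ then has positive genus. Apply Theorem~\ref{main} to $k(C')(t)/k(C)(t)$. A smooth projective model $S$ of $F'$ maps to $C$, and $S \times_C C'$ is an \'etale $G$-cover of $S$ whose function field is a maximal subfield of $D$.
\item For $k=\overline{\mbb F}_p$, the surface, the algebra and its Galois subfields all descend to some finite field. So every finite group is admissible over the function field of a surface over some finite field of characteristic $p$.
\end{enumerate}
\end{remark}

\begin{cor}\label{all_groups}
Every function field $F$ in two variables over $k$ has an algebraic extension over which all finite groups are admissible.
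\end{cor}

\begin{proof}
We first note that any such function field contains a purely transcendental subfield of index $\ell$, for every sufficiently large $\ell$. To see this, let $x,y$ be local parameters at a smooth closed point of a model. The order of vanishing at that point is a valuation that is trivial on $k(y/x)$ and has residue field $k(y/x)$. So it is a place of degree one of a one-variable function field over $k(y/x)$. By Riemann--Roch, there is a function $f$ whose only pole is a pole of order $\ell$ at this place. The subfield $k(y/x,f)$ has index $\ell$.

List the finite groups as $G_1,G_2,\dots$. By Corollary~\ref{elliptic}, each $G_j$ is admissible over some function field $E_j$ in two variables. Put $F_0=F$. Given $F_{j-1}$, choose distinct large primes $\ell,\ell'$ that do not divide $|G_1|\cdots|G_j|$. Regard $F_{j-1}$ and $E_j$ as extensions of $k(x,y)$ of degrees $\ell$ and $\ell'$. Then
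\[F_j:=F_{j-1} \otimes_{k(x,y)} E_j\]
is a field, of degree $\ell'$ over $F_{j-1}$ and of degree $\ell$ over $E_j$.

A division algebra remains a division algebra over an extension whose degree is prime to its own. So a $G_j$-crossed product division algebra over $E_j$ remains one over $F_m$ for all $m \ge j$, and hence over the union of the fields $F_m$.
\end{proof}

\subsection{Simply connected surfaces}\label{subsec_sc}

The surfaces constructed so far need not be simply connected, and one might hope to recover~$(*)$ by imposing that condition. Over $\mbb C$ this also fails, as we show by restricting a versal crossed product to a very general surface.

We use two theorems of Lefschetz type. Let $Z$ be a smooth connected complex projective variety of dimension at least three, and let $U \subseteq Z$ be a dense open subset.
\begin{itemize}
\item[(L1)] For a general member $H$ of a very ample linear system on $Z$, the pair $(U,U \cap H)$ is $2$-connected (\cite[Part~II, Section~1.2]{GM}).
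\item[(L2)] For a very general member $H$ of a sufficiently ample linear system, $\Pic(Z) \to \Pic(H)$ is bijective. This is the Lefschetz theorem if $\dim Z \ge 4$, and the Noether--Lefschetz theorem if $\dim Z=3$ (see \cite{RaSr}).
\end{itemize}

\begin{thm}\label{simply_connected}
Every finite group $G$ is admissible over $\mbb C(S)$ for some simply connected smooth projective surface $S$.
\end{thm}

\begin{proof}
Let $n=|G|$. Let $T \subseteq \PGL_n$ be the diagonal torus, and let $N=T \rtimes G$, with $G$ embedded by its regular permutation representation. A $G$-crossed product, together with its $G$-Galois maximal subfield, is a twisted form of the matrix algebra with its diagonal subalgebra and $G$-action. The automorphism group of that structure is $N$. So the $\PGL_n$-torsor of a $G$-crossed product is induced from an $N$-torsor.

Choose a generically free linear representation of $N$, and a stable dense open subset $V$ of it that is an $N$-torsor over a smooth quasi-projective variety $U$, with $\dim U \ge 3$. Every $N$-torsor over a field containing $\mbb C$ is a fiber of $V \to U$ (\cite[Part~I, Section~5]{GMS}). The induced $\PGL_n$-torsor on $U$ has a class $\beta \in H^2(U,\mu_n)$, given by the coboundary for $\SL_n \to \PGL_n$. Let $\alpha \in \Br(U)$ be the image of $\beta$.

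By Corollary~\ref{elliptic}, $\alpha$ specializes to a class of period $n$, so $\alpha$ has order $n$. Over the connected \'etale $G$-cover $V/T \to U$, the structure group reduces to the split torus $T$. So $\alpha$ is trivial at every field-valued point of $V/T$.

Let $Z$ be a smooth projective compactification of $U$. It is unirational, and therefore simply connected (\cite{Se59}). Cut $Z$ successively by very general, sufficiently ample hypersurfaces until a smooth surface $S$ remains, and put $S^\circ=S \cap U$. By (L1), applied both to $Z$ and to $U$, the surface $S$ is simply connected, the cover $V/T$ remains connected over $S^\circ$, and the map
\[H^2(U,\mu_n) \longrightarrow H^2(S^\circ,\mu_n)\]
is injective. By (L2), $\Pic(Z) \to \Pic(S)$ is surjective; hence so is $\Pic(U) \to \Pic(S^\circ)$.

Suppose that $m\alpha$ vanishes over $\mbb C(S)$. Then it vanishes in $\Br(S^\circ)$. By the Kummer sequence, $m\beta|_{S^\circ}$ is the class of a line bundle, which we may extend to a line bundle $\mc L$ on $U$. By injectivity, $m\beta$ is the class of $\mc L$. Thus $m\alpha=0$, and $n$ divides $m$. So $\alpha$ has period $n$ over $\mbb C(S)$. It is split by the $G$-Galois field extension of $\mbb C(S)$ defined by $V/T$, and so $G$ is admissible over $\mbb C(S)$.
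\end{proof}

\subsection{Restrictions on a fixed surface}\label{subsec_fixed}

We conclude by showing that a large Brauer group is unavoidable in such examples. The proof is the ramification argument of \cite{HHK}, keeping track of the unramified part.

\begin{prop}\label{bound}
Let $S$ be a smooth projective surface over $k$, and let $G$ be a group of order prime to $\cha k$ that is admissible over $k(S)$. Let $P$ be a Sylow $p$-subgroup of $G$. If the $p$-primary part of $\Br(S)$ is killed by $p^e$, then $P$ has an abelian subgroup of rank at most two and of index at most $p^e$.
\end{prop}

\begin{proof}
We may assume that $P \ne 1$. Let $L$ be a $G$-Galois maximal subfield of a central division $k(S)$-algebra, and let $\alpha$ be the $p$-primary part of its Brauer class. Then $\alpha$ has index $|P|$. Period equals index over $k(S)$ for classes of period prime to the characteristic (\cite{dJ}), so $\alpha$ has period $|P|$.

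Let $p^c$ be the largest order of a residue of $\alpha$ along a prime divisor of $S$. By purity, $p^c\alpha \in \Br(S)$, and so $|P| \le p^{c+e}$. It therefore suffices to find an abelian $p$-subgroup of $G$ of rank at most two and of order at least $p^c$.

Choose a prime divisor at which the residue $\chi$ has order $p^c$, and a valuation $w$ of $L$ above it. The inertia group $I_w$ is cyclic. It is central in the decomposition group $G_w$, because the ramification is tame and $k$ contains all roots of unity. Let $I \subseteq I_w$ be the Sylow $p$-subgroup, of order $p^a$. If $a \ge c$, then $I$ is the required subgroup.

Suppose that $a<c$. Since $L$ splits $\alpha$, the character $|I_w|\cdot\chi$ becomes trivial over the residue field of $w$. So it is a character of $G_w/I_w$, of order $p^{c-a}$. Hence $G_w$ contains an element $g$ of $p$-power order whose order modulo $I_w$ is at least $p^{c-a}$. The subgroup generated by $I$ and $g$ is abelian of rank at most two, and has order at least $p^c$.
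\end{proof}

When $\Br(S)=0$, for example when $S$ is rational or ruled, this recovers the necessity of~$(*)$.

\end{document}
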